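# A short proof of rigidity for étale motivic spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachmann's rigidity theorem identifies $p$-complete étale motivic spectra over a $\mathbb Z[1/p]$-scheme with $p$-complete hypersheaves of spectra on its small étale site. We give a direct proof, valid over every such scheme. One explicit $\mathbb A^1$-homotopy shows that, locally and modulo $p$, the motive of a smooth scheme is a retract of a sheaf coming from the small site. The proof rests on classical étale cohomology. It uses no motivic six-functor formalism, no transfers, no pro-étale topology and no earlier rigidity theorem.

## 1. Introduction

Fix a prime $p$. All schemes are $\mathbb Z[1/p]$-schemes, and *sheaf* means étale hypersheaf of spectra. For a scheme $S$ we use the following stable $\infty$-categories.

- $\mathcal D(S)$ is the category of sheaves on the small étale site of $S$.
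- $\mathcal B(S)$ is the category of sheaves on smooth $S$-schemes. We write $[Y]$ or $[Y]_S$ for $\Sigma^\infty_+Y$, and put $\mathbf 1=[S]$ and $T=[\mathbb A^1]/[\mathbb A^1\smallsetminus 0]$. The inclusion of sites induces a left adjoint $e\colon\mathcal D(S)\to\mathcal B(S)$.
- $\mathcal M(S)\subset\mathcal B(S)$ is the subcategory of $\mathbb A^1$-invariant sheaves, with localization functor $L$.
- $\mathcal{SH}_{\text{ét}}(S)$ is the $\mathbb P^1$-stabilization of $\mathcal M(S)$. It is the limit of the tower $\cdots\to\mathcal M(S)\to\mathcal M(S)$ with transition functor $\Omega_T=\underline{\mathrm{Hom}}(T,-)$.

A map $\phi$ is a *$p$-equivalence* if $\phi/p$ is an equivalence. The $p$-completion $\mathcal C^\wedge_p$ of one of these categories is its localization at the $p$-equivalences, or equivalently its subcategory of $p$-complete objects.

**Theorem.** *For every $\mathbb Z[1/p]$-scheme $S$, the canonical functors*
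$$\mathcal D(S)^\wedge_p\xrightarrow{\ Le\ }\mathcal M(S)^\wedge_p\xrightarrow{\ \Sigma^\infty_T\ }\mathcal{SH}_{\text{ét}}(S)^\wedge_p$$
*are equivalences.*

### Previous results

Rigidity for torsion étale motives is due to Suslin and Voevodsky over a field [SV], and to Ayoub [Ay2] and Cisinski–Déglise [CD] over more general bases. For spectra, Bachmann proved that the composite above is an equivalence when $S$ is locally $p$-étale finite [B1, Theorem 6.6]. He later deduced the Theorem as stated from that result [B2, Theorem 3.1]. I know of no other proof. Unstable and solid variants appear in [Ma] and [RTW].

The proof in [B1] has three main stages.

1. An invertible twisting spectrum is constructed using the pro-étale topology.
2. It is identified with $\mathbb G_m$. This uses localization and continuity to reduce to a field, and then Morel's computation of $[\mathbf 1,\mathbb G_m]$ and the rigidity theorem for motives with transfers.
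3. Essential surjectivity is deduced from Ayoub's six-functor formalism [Ay1], through motivic proper base change and generation by projective pushforwards.

### What is new

The statement is Bachmann's. The proof given here is new, and it needs none of the tools in stages 1–3.

Call a sheaf in $\mathcal B(S)$ *small* if it is in the essential image of $e$. Let $X$ be étale over $\mathbb A^d_S\subset P=(\mathbb P^1_S)^d$. Over $P$, the sheaf $[X]_P$ is small by definition. Its pushforward to $S$ is therefore small modulo $p$, by the classical proper base change theorem. Poincaré duality predicts that this pushforward is a shifted twist of the motive of $X$. Rigidity only requires the motive to be a *retract* of a small sheaf (Proposition 5). That follows from one explicit homotopy (Lemma 4) and a calculation with one root of unity (Proposition 3). The invertibility of $T$ then comes last, as a consequence.

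### Results used

We use the general formalism of sheaves, elementary scheme theory, and the following classical facts. Here $A$ is an étale sheaf of $p$-power torsion abelian groups.

- **(E1)** If $Y$ is of finite type over an algebraically closed field, or is of finite type over $\mathbb Z$ with no orderable residue field, then $\mathrm{cd}_p\,Y\le 2\dim Y+1$ [SGA4, X.4.3, X.6.2].
- **(E2)** The map $H^*(Y,A)\to H^*(\mathbb A^1_Y,A)$ is an isomorphism [SGA4, XV.2.2].
- **(E3)** For $q$ proper, $Rq_*A$ commutes with base change [SGA4, XII.5.1].
- **(E4)** Let $k$ be algebraically closed. The reduced mod $p$ cohomology of $\mathbb G_{m,k}$ is one-dimensional and lies in degree $1$. On smooth affine $k$-schemes, étale cohomology commutes with filtered colimits, $\mathcal O^\times$ and $\mathrm{Pic}$ are $\mathbb A^1$-invariant, and $H^i(-,\mathcal O^\times)$ is torsion for $i\ge2$. For the last fact see [Gr, Proposition 1.4].

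Several ideas are borrowed. Using proper base change for essential surjectivity comes from [CD]. Collapse maps defined by étale neighbourhoods come from Voevodsky's framed correspondences (see [GP]). Lemma 4 is an elementary substitute for a triangle identity in motivic Atiyah duality (compare [Ho, §5]). The map $\tau$ of §3 is a finite-level version of [B1, Lemma 6.4] and rests on a relation of Morel [Mo], which we prove directly. Section 2 is standard (compare [CM, §2] and [B1, §§4, 6]), and the stalk argument in Proposition 6(b) is adapted from [B2].

## 2. Small sheaves

A morphism $g\colon S'\to S$ induces symmetric monoidal left adjoints $g^*$ on $\mathcal D$, $\mathcal B$ and $\mathcal M$. They commute with the symmetric monoidal functors $e$ and $L$. If $g$ is smooth, then $g^*$ on $\mathcal B$ is restriction, and it has a left adjoint $g_\sharp$ with
$$g_\sharp[Y]_{S'}=[Y]_S,\qquad g_\sharp(g^*A\otimes B)=A\otimes g_\sharp B.$$
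In this case $g^*$ commutes with internal Homs.

The letter $k$ always denotes an algebraically closed field. We have $\mathcal D(k)=\mathrm{Sp}$, and the geometric points $\operatorname{Spec}k\to S$ detect equivalences in $\mathcal D(S)$.

Descent implies *excision*: if an étale map $V\to Y$ of smooth schemes is an isomorphism over a closed subscheme $Z\subset Y$, then $[V]/[V\smallsetminus Z]\simeq[Y]/[Y\smallsetminus Z]$.

For $g\colon Y\to S$ smooth, let $r_Y\colon\mathcal B(S)\to\mathcal D(Y)$ be restriction. Then $r=r_S$ is right adjoint to $e$.

**Lemma 1.** *The natural map $g^*F\to r_YeF$ is an equivalence for all $F\in\mathcal D(S)$. Hence $e$ is fully faithful, and $E\in\mathcal B(S)$ is small if and only if $g^*rE\to r_YE$ is an equivalence for all affine $Y$ smooth over $S$.*

*Proof.* Restriction of presheaves preserves hypersheaves and homotopy sheaves, so it commutes with hypersheafification. Thus $r_Y$ preserves colimits. It is therefore enough to take $F=[U]$ with $U$ étale over $S$, and then both sides are $[U\times_SY]$. The case $Y=S$ gives full faithfulness. The map $g^*rE\to r_YE$ is $r_Y$ applied to the counit $erE\to E$, which gives the last claim. ∎

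Let $K=\mathbb S/p$ be the Moore spectrum, or the corresponding constant sheaf. Recall that $p^2\cdot\mathrm{id}_K=0$ and that
$$E/p=K\otimes E=\Sigma\,\underline{\mathrm{Hom}}(K,E).$$
Call a sheaf *torsion* if its homotopy sheaves are $p$-power torsion. Every sheaf of the form $E/p$ is torsion.

Let $\xi\in\mathbb C$ be a primitive $2p^2$-th root of unity, and put
$$\zeta=\xi^2,\qquad S_0=\operatorname{Spec}\mathbb Z[1/p,\xi].$$
The scheme $S_0$ is a finite étale cover of $\operatorname{Spec}\mathbb Z[1/p]$. Call a scheme *bounded* if it is of finite type over $S_0$ or over an algebraically closed field. Then (E1) applies to all bounded schemes.

Let $\Phi$ be an exact functor from the torsion objects of $\mathcal D(Y)$ to $\mathcal D(Y')$ or to spectra. Say that $\Phi$ has *finite amplitude* if there is an $m$ such that $\Phi$ sends $n$-connective objects to $(n-m)$-connective ones and $n$-truncated objects to $(n+m)$-truncated ones. Each $\pi_i\Phi(F)$ then depends only on a bounded truncation of $F$. Hence:

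> $(*)$ A functor of finite amplitude vanishes if it vanishes on sheaves of $p$-power torsion abelian groups.

**Lemma 2.** *Let $S$ be bounded and let $q\colon P=(\mathbb P^1_S)^d\to S$ be the projection.*

*(a) Every small torsion sheaf over $S$ is $\mathbb A^1$-invariant.*

*(b) On torsion objects, $q_*\colon\mathcal D(P)\to\mathcal D(S)$ has finite amplitude and commutes with base change to bounded schemes.*

*(c) The functor $q_*\colon\mathcal B(P)\to\mathcal B(S)$ sends small torsion sheaves to small sheaves.*

*Proof.* Let $Y$ be bounded. We claim that the functors $\Gamma(U,-)$, for $U$ étale and of finite type over $Y$, have finite amplitude with the common bound $m=2\dim Y+2$. Only connectivity needs proof.

Let $F$ be torsion and $n$-connective, and put $\hat F=\lim_j\tau_{\le j}F$. By (E1) and the Milnor sequence, every $\Gamma(U,\hat F)$ is $(n-m)$-connective. So the cofibre of $F\to\hat F$ is $(n-m)$-connective. This cofibre does not change when $F$ is replaced by $\tau_{\ge n'}F$ for any $n'$. It is therefore $\infty$-connective, and so it is zero by hypercompleteness. This proves the claim.

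It follows that $q_*$ has finite amplitude. Pullbacks are $t$-exact, so the cofibre of $\Gamma(Y,-)\to\Gamma(\mathbb A^1_Y,-)$ and the cofibre of the base change map for $q_*$ also have finite amplitude. They vanish by $(*)$, (E2) and (E3). This proves (b) and, with Lemma 1, also (a).

For (c), let $F\in\mathcal D(P)$ be torsion and let $g\colon Y\to S$ be smooth with $Y$ affine. Lemma 1 identifies $g^*r(q_*eF)\to r_Y(q_*eF)$ with the base change map in (b). So $q_*eF$ is small. ∎

## 3. The Tate sphere modulo $p$

When working in $\mathcal M$ we omit $L$ from the notation. Let
$$\gamma\colon[\mathbb P^1]\to[\mathbb P^1]/[\mathbb P^1\smallsetminus0]\simeq T$$
be the collapse map. In $\mathcal M$ we have $[\mathbb P^1\smallsetminus 0]\simeq\mathbf 1$, so $\gamma$ has a section and $[\mathbb P^1]\simeq\mathbf 1\oplus T$. Similarly $[\mathbb G_m]\simeq\mathbf 1\oplus G$, where $G=\Sigma^{-1}T$ is the fibre of $[\mathbb G_m]\to[\mathbb A^1]\simeq\mathbf 1$.

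**Proposition 3.** *There is a map $\tau\colon\Sigma K\to K\otimes G$ in $\mathcal M(S_0)$ whose cofibre $C$ satisfies $\operatorname{map}(C,F)=0$ for every small torsion sheaf $F$. In particular, $\Sigma^2K$ is a retract of $K\otimes T$ in $\mathcal M(S_0)$.*

*Proof.* The second assertion follows from the first: taking $F=\Sigma K$ shows that the identity of $\Sigma K$ extends along $\tau$.

*Step 1: construction of $\tau$.* For a unit $a$ on $S_0$, let $\{a\}\colon\mathbf 1\to G$ be the difference of the points $a$ and $1$ of $\mathbb G_m$. Multiplication by $\zeta$ acts on $\mathbb P^1$ through the matrix $\operatorname{diag}(\xi,\xi^{-1})$. This is a product of elementary matrices, so the action is $\mathbb A^1$-homotopic to the identity. Since $\gamma$ is equivariant and has a section, $\zeta$ acts as the identity on $T$, and hence on $G$.

Applying this to $\{a\}$ gives $\{\zeta a\}-\{\zeta\}=\{a\}$. Thus $p^2\{\zeta\}=\{\zeta^{p^2}\}=0$, and $\{\zeta\}$ extends to a map
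$$\beta\colon\mathbf 1/p^2\to G.$$
Let $\partial\colon\mathbf 1/p^2\to\Sigma\mathbf 1$ be the boundary map. Since $p^2\cdot\mathrm{id}_K=0$, the map $1\otimes\partial\colon K\otimes\mathbf 1/p^2\to\Sigma K$ has a section $s$. Put $\tau=(1\otimes\beta)\circ s$.

*Step 2: $\tau$ is an isomorphism on mod $p$ cohomology at each geometric point.* Work over $\operatorname{Spec}k\to S_0$, identify $\mu_p$ with $\mathbb F_p$, and write $H^*(A)=\pi_{-*}\operatorname{map}(A,\mathbb F_p)$ for $A\in\mathcal M(k)$.

The Eilenberg–Mac Lane sheaf $\mathcal U=\mathcal O^\times\otimes\mathbb Z_{(p)}$ is $\mathbb A^1$-invariant. Indeed, for $Y$ smooth and affine, the cofibre of $\Gamma(Y,\mathcal U)\to\Gamma(\mathbb A^1_Y,\mathcal U)$ is $p$-local. It vanishes rationally by (E4). It vanishes modulo $p$ by (E2), because the Kummer sequence gives $\mathcal U/p\simeq\Sigma\mathbb F_p$.

The coordinate on $\mathbb G_m$ therefore defines a map $\lambda\colon G\to\mathcal U$ in $\mathcal M(k)$. Let $\kappa\in H^1(G)$ be its composite with $\mathcal U\to\mathcal U/p$. Restriction along $\mathbf 1\to\mathbf 1/p^2$ gives an isomorphism
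$$\pi_0\operatorname{map}(\mathbf 1/p^2,\mathcal U)\cong\mu_{p^2}(k),$$
which sends $\lambda\beta$ to the generator $\zeta$. So $\lambda\beta$ is not divisible by $p$, which means that $\beta^*\kappa\ne0$. It follows that $\beta^*\kappa=\partial^*\iota$ for a generator $\iota$ of $H^1(\Sigma\mathbf 1)$, and by (E4) that $\kappa$ is a basis of $H^*(G)$. For $\alpha\in H^*(K)$ we get
$$\tau^*(\alpha\times\kappa)=s^*(1\otimes\partial)^*(\alpha\times\iota)=\alpha\times\iota .$$
By the Künneth formula for the finite spectrum $K$, the map $\tau^*$ is an isomorphism. That is, $\operatorname{map}(C_k,\mathbb F_p)=0$.

*Step 3: general coefficients.* For $A\in\mathcal M(S_0)$, a bounded $S_0$-scheme $S$ and a torsion object $F\in\mathcal D(S)$, put
$$\Phi^A_S(F)=r\,\underline{\mathrm{Hom}}(A_S,eF)\in\mathcal D(S).$$
For $A=[\mathbb P^1]$ this is $q_*q^*F$, where $q\colon\mathbb P^1_S\to S$. By Lemma 2(b) and (E4), it then has three properties: it has finite amplitude, it commutes with base change, and over $k$ it commutes with filtered colimits of $p$-power torsion abelian groups.

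These properties are preserved by shifts, cofibres and retracts in the variable $A$. So they hold for $A=\mathbf 1$, for $A=T$, and for $A=C$.

By Step 2, $\Phi^C_k$ vanishes on $\mathbb F_p$. Hence it vanishes on finite abelian $p$-groups, then on all $p$-power torsion groups, and then on all torsion spectra by $(*)$. So every stalk of $\Phi^C_{S_0}(F)$ is zero, and $\Phi^C_{S_0}(F)=0$. Taking global sections finishes the proof. ∎

## 4. The retraction

Let $f\colon X\to\mathbb A^d_S$ be étale, and let $q\colon P=(\mathbb P^1_S)^d\to S$ be the projection. Through $f$ we regard $X$ as an étale $P$-scheme, so that $[X]_P\in\mathcal B(P)$ is small. We keep the notation $[X]$ for $[X]_S$. Products of schemes are taken over $S$.

**Lemma 4.** *Suppose that $S$ and $X$ are noetherian. There is a map*
$$c\colon q^*[X]\to T^{\otimes d}\otimes[X]_P$$
*in $\mathcal B(P)$ such that $q_\sharp c\colon[P]\otimes[X]\to T^{\otimes d}\otimes[X]$ is $\mathbb A^1$-homotopic to $\gamma^{\otimes d}\otimes1$.*

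*Proof.* By Zariski descent, $T^{\otimes d}=[\mathbb A^d]/[\mathbb A^d\smallsetminus0]$, and $\gamma^{\otimes d}$ is the collapse $[P]\to[P]/[P\smallsetminus0]\simeq T^{\otimes d}$.

Let $Y=\mathbb A^1\times P\times X$, with coordinates $(t,z,x)$. Let $Z\subset Y$ be the graph $z=tf(x)$, which is closed because $P$ is separated over $S$. It lies in the open subscheme $Y^\circ=\mathbb A^1\times\mathbb A^d\times X$, where it is the zero scheme of
$$v=z-tf(x)\colon Y^\circ\to\mathbb A^d .$$
Put
$$V'=\{(t,z,x,w)\in Y^\circ\times X\ :\ f(w)=f(x)+tv\}.$$
The projection $V'\to Y^\circ$ is a base change of $f$, so it is étale. Over $Z$ the defining equation reads $f(w)=f(x)$. Since $f$ is étale, the locus $w=x$ is open in $V'\times_YZ$. Its complement in $V'\times_YZ$ is closed in $V'$. Remove this complement from $V'$ and call the result $V$.

Now $V\to Y$ is étale and is an isomorphism over $Z$. Excision gives a map
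$$h\colon[Y]\to\frac{[Y]}{[Y\smallsetminus Z]}\simeq\frac{[V]}{[V\smallsetminus Z]}\xrightarrow{\ (v,w)\ }\frac{[\mathbb A^d\times X]}{[(\mathbb A^d\smallsetminus0)\times X]}=T^{\otimes d}\otimes[X].$$
This is an $\mathbb A^1$-homotopy between the maps $h_0$ and $h_1$ given by the same construction on the fibres over $t=0$ and $t=1$.

At $t=0$ we have $v=z$ and $f(w)=f(x)$. By excision we may replace the fibre $V_0$ by its open subscheme $w=x$, which contains $Z_0$. This subscheme is $\mathbb A^d\times X$, and on it $(v,w)$ is the identity. So $h_0=\gamma^{\otimes d}\otimes1$.

At $t=1$ we have $f(w)=z$. Regard $Y_1=P\times X$ and $V_1$ as smooth $P$-schemes through $z$, and regard the target $\mathbb A^d\times X$ as a smooth $P$-scheme through $(v,w)\mapsto f(w)$. The equation $f(w)=z$ says that $V_1\to\mathbb A^d\times X$ is a $P$-morphism. So the construction of $h_1$ can be carried out in $\mathcal B(P)$. There it gives a map $c$ from $[P\times X]_P=q^*[X]$ to $T^{\otimes d}\otimes[X]_P$ with $q_\sharp c=h_1$. ∎

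**Proposition 5.** *Let $S$ be an affine $S_0$-scheme, and let $X$ be affine and étale over $\mathbb A^d_S$. There are a small sheaf $N$ and a map $a\colon[X]\to N$ in $\mathcal B(S)$ such that*
$$1\otimes a\colon K\otimes[X]\to K\otimes N$$
*has a retraction in $\mathcal M(S)$.*

*Proof.* The conclusion is stable under base change. The étale map $X\to\mathbb A^d_S$ descends to an affine $S_0$-scheme of finite type [EGA IV, 8.8.2, 17.7.8]. So we may assume that $S$ is bounded.

Applying Proposition 3 $d$ times gives a map $u\colon K\otimes T^{\otimes d}\to\Sigma^{2d}K$ that has a section in $\mathcal M(S)$. Its target is $\mathbb A^1$-invariant by Lemma 2(a), so we may regard $u$ as a map in $\mathcal B(S)$. Since $\gamma$ also has a section in $\mathcal M(S)$, the composite
$$\omega=u\circ(1\otimes\gamma^{\otimes d})\colon K\otimes[P]\to\Sigma^{2d}K$$
has a section $\sigma$ in $\mathcal M(S)$.

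Let $F=\Sigma^{2d}K\otimes[X]_P$, a small torsion sheaf over $P$. Then
$$N=q_*\underline{\mathrm{Hom}}(K,F)$$
is small by Lemma 2(c). Consider the map
$$\varphi\colon K\otimes q^*[X]\xrightarrow{\,1\otimes c\,}K\otimes T^{\otimes d}\otimes[X]_P\xrightarrow{\,q^*u\otimes1\,}F$$
in $\mathcal B(P)$, and let $a\colon[X]\to N$ be its adjoint. Then $\varphi=\varepsilon\circ(1\otimes q^*a)$, where $\varepsilon\colon K\otimes q^*N\to F$ is the counit.

Now apply $q_\sharp$. By Lemma 4, $q_\sharp\varphi=\omega\otimes1$ in $\mathcal M(S)$. So $\omega\otimes1$ factors there as
$$K\otimes[P]\otimes[X]\xrightarrow{\,1\otimes a\,}K\otimes[P]\otimes N\xrightarrow{\ b\ }\Sigma^{2d}K\otimes[X],$$
with $b=q_\sharp\varepsilon$. The maps $\sigma$ and $a$ act on different tensor factors. Hence, as endomorphisms of $\Sigma^{2d}K\otimes[X]$,
$$b\circ(\sigma\otimes1)\circ(1\otimes a)=b\circ(1\otimes a)\circ(\sigma\otimes1)=(\omega\sigma)\otimes1=\mathrm{id}.$$
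Desuspending $b\circ(\sigma\otimes 1)$ gives the required retraction. ∎

## 5. Proof of the Theorem

Now let $S$ be any $\mathbb Z[1/p]$-scheme.

**Proposition 6.** *Let $E\in\mathcal B(S)$.*

*(a) If $E$ is $\mathbb A^1$-invariant, then $E/p$ is small.*

*(b) If $E$ is small, then $E/p$ is $\mathbb A^1$-invariant.*

*Proof.* (a) Put $E'=\underline{\mathrm{Hom}}(K,E)=\Sigma^{-1}E/p$. We show that the counit $erE'\to E'$ is bijective on homotopy sheaves. By shifting $E$, it suffices to treat $\pi_0$. The question is étale local on $S$, so we may assume that $S$ is an affine $S_0$-scheme.

*Surjectivity.* Every smooth $S$-scheme is covered by open subschemes $X$ as in Proposition 5. A map $[X]\to E'$ is the same as a map $K\otimes[X]\to E$. Since $E$ is $\mathbb A^1$-invariant, Proposition 5 shows that the latter extends along $1\otimes a$. So $[X]\to E'$ factors through the small sheaf $N$. Every map from a small sheaf to $E'$ lifts to $erE'$.

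*Injectivity.* By Lemma 1, a section of $\pi_0(erE')$ is locally the pullback of a section $\alpha\in(\pi_0E')(U)$ along an $S$-morphism $j\colon Y\to U$, with $Y$ smooth and $U$ étale over $S$. Its image in $\pi_0E'$ is $j^*\alpha$. The map $j$ is smooth, and after replacing $U$ by the open image of $j$ it is surjective. It then has sections étale locally on $U$ [EGA IV, 17.16.3]. So $j^*\alpha=0$ implies $\alpha=0$.

(b) The map $E/p\to(LE)/p$ is an $\mathbb A^1$-equivalence, and by (a) both sides are small. Its pullback to a geometric point is again an $\mathbb A^1$-equivalence between small torsion sheaves. Over a geometric point such sheaves are $\mathbb A^1$-invariant by Lemma 2(a), so the pullback is an equivalence. Geometric points detect equivalences of small sheaves. Hence $E/p\simeq(LE)/p$. ∎

**The first functor is an equivalence.** Consider the adjunction $Le\colon\mathcal D(S)\rightleftarrows\mathcal M(S):r$. Its counit is a $p$-equivalence by Proposition 6(a). Its unit is a $p$-equivalence by Proposition 6(b) and the full faithfulness of $e$. Both functors are exact, so they preserve $p$-equivalences. They therefore induce an equivalence
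$$\mathcal D(S)^\wedge_p\simeq\mathcal M(S)^\wedge_p,$$
which is symmetric monoidal and compatible with pullback.

**The object $T$ is invertible in $\mathcal M(S)^\wedge_p$.** Write $A^\vee=\underline{\mathrm{Hom}}(A,\mathbf 1)$, formed in the $p$-complete category. We must show that the evaluation $T\otimes T^\vee\to\mathbf 1$ is an equivalence. This is étale local on $S$, and pullbacks preserve invertible objects. So we may assume that $S=S_0$.

Let $C$ be the cofibre in Proposition 3. By Proposition 6(a), $C/p$ is a small torsion sheaf. So $\operatorname{map}(C,C/p)=0$, which gives $\operatorname{map}(C/p,C/p)=0$ and thus $C/p=0$. Therefore $\tau$ is a $p$-equivalence, and
$$T/p\simeq\Sigma^2K\quad\text{in }\mathcal M(S_0)^\wedge_p .$$
In particular $T/p$ is dualizable. For a geometric point $g$, the comparison map $g^*(A^\vee)\to(g^*A)^\vee$ is thus an equivalence for $A=T/p$. For $A=T$ it is then a $p$-equivalence, and hence an equivalence.

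Geometric points detect equivalences in $\mathcal M(S_0)^\wedge_p\simeq\mathcal D(S_0)^\wedge_p$. So it remains to show that $T$ is invertible in $\mathcal M(k)^\wedge_p\simeq\mathrm{Sp}^\wedge_p$. There $T$ is a $p$-complete spectrum with $T/p\simeq\Sigma^2K$. It is therefore $2$-connective, and by the Künneth formula its mod $p$ homology is $\mathbb F_p$ in degree $2$. By the Hurewicz theorem a generator is represented by a map $\mathbb S^2\to T$, and this map is a $p$-equivalence. So $T$ is invertible.

**The second functor is an equivalence.** An object $E$ is $p$-complete exactly when the limit of $\cdots\xrightarrow{p}E\xrightarrow{p}E$ vanishes. Limits of $T$-spectra are computed termwise, so
$$\mathcal{SH}_{\text{ét}}(S)^\wedge_p=\lim\Big(\cdots\xrightarrow{\ \Omega_T\ }\mathcal M(S)^\wedge_p\xrightarrow{\ \Omega_T\ }\mathcal M(S)^\wedge_p\Big).$$
The transition functors are equivalences because $T$ is invertible. So the projection to the last term is an equivalence. Hence so is its left adjoint, the $p$-completion of $\Sigma^\infty_T$. This proves the Theorem. ∎
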